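\documentclass{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\kk{\mathbf k}
\newcommand\OO{\mathcal O}
\newcommand\pp{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\fs{\mathfrak s}
\newcommand\eq{/\!/}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Max{\operatorname{Max}}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Conj{\operatorname{Conj}}
\newcommand\cone{\operatorname{cone}}
\newcommand\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Hecke algebras and extended quotients]
{Iwahori-Hecke algebras are geometrically equivalent to extended quotients}
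\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Iwahori-Hecke algebra $H_q$ of any root datum is
geometrically equivalent to the coordinate ring of the extended quotient
$T\eq W$, if $q=1$ or $q$ is not a root of unity. This establishes the
geometric conjecture of Aubert, Baum, and Plymen, in its original
commutative form, for the Iwahori component of every split $p$-adic group.
The proof rests on a general result about finite type algebras. For a class
of algebras that contains all crossed products of affine varieties by finite
groups, we determine exactly which morphisms can be replaced by chains of
weakly spectrum preserving morphisms. The condition is local and is analogous
to the vanishing of Whitehead torsion. We also prove the conjecture for all
Bernstein components of the split groups $Sp_{2n}$ and $SO_{2n+1}$.
\end{abstract}

\maketitle
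\tableofcontents

\section*{Introduction}

Let $G$ be a split reductive group over a $p$-adic field whose residue field
has $q$ elements. Let $T$ be a maximal torus of the Langlands dual group and
let $W$ be the Weyl group. The representations of $G$ generated by their
Iwahori-fixed vectors correspond to the modules over the Iwahori-Hecke algebra
$H_q$ \cite{Borel}, which is a deformation of the crossed product
$H_1=\OO(T)\rtimes W$.

Baum and Nistor \cite{BN} computed the periodic cyclic homology of $H_q$. They
introduced the weakly spectrum preserving morphisms of finite type algebras,
proved that these preserve periodic cyclic homology, and recognized Lusztig's
morphisms $H_q\to J\leftarrow H_1$ as examples. The answer is the cohomology
of an affine variety, the {\em extended quotient}
\begin{equation*}
 T\eq W:=\{(w,t)\in W\times T,\ wt=t\}/W.
\end{equation*}

Aubert, Baum, and Plymen \cite{ABP} conjectured that this reflects a relation
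between the algebras themselves. They call two algebras {\em geometrically
equivalent}, written $A\asymp B$, if one can pass from one to the other by
weakly spectrum preserving morphisms, Morita equivalences, and deformations of
the central character. Their conjecture asserts that the algebra of a
Bernstein component is geometrically equivalent to the coordinate ring of the
corresponding extended quotient, and that tempered representations then
correspond to unitary points. In the motivating case, it reads
\begin{equation}\label{eq.main}
 H_q\asymp\OO(T\eq W).
\end{equation}
They proved the conjecture for $GL_n$ and $SL_2$, and proved \eqref{eq.main}
for $PGL_n$ and $SO_5$, using explicit descriptions of $J$. See also
\cite{ABP2} for $G_2$.

In later work with Solleveld, the variety was replaced by a crossed product,
which for some Bernstein components has to be twisted by a cocycle
\cite{ABPSconj,ABPSmorita}. Irreducible representations, homology, and
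$K$-theory have since been compared with those of the crossed product in great
generality; see \cite{Sol12,Sol25}. For the Iwahori component, the equivalence
with the crossed product is provided by Lusztig's morphisms. As far as we
know, the step from the crossed product to the variety has remained open.

In this paper we prove \eqref{eq.main} for every root datum
(Theorem~\ref{thm.Hecke}). We also prove the conjecture of \cite{ABP} for
every Bernstein component of the split symplectic and odd orthogonal groups
(Theorem~\ref{thm.classical}). For these groups, the bijection between the
two spectra is due to Solleveld \cite{Sol12} and Moussaoui \cite{Moussaoui}.

Let us explain the difficulty in \eqref{eq.main}. A morphism is weakly
spectrum preserving exactly when its decomposition matrices are triangular
(Proposition~\ref{prop.tri}). One therefore looks for a family of modules,
parametrized by the extended quotient, that is triangular with respect to the
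simple modules. For a crossed product, such a family need not exist. If
$(\ZZ/2)^2$ acts on $\CC^3$ by rotations, then every component of the extended
quotient has positive dimension. Hence every member of such a family lying
over the origin has at least two different constituents.

We therefore use long chains of morphisms. It was observed in
\cite[Section~5]{BN} that a weakly spectrum preserving morphism induces an
isomorphism of the rational Grothendieck groups of finite dimensional modules.
Our main general result, Theorem~\ref{thm.real}, goes in the opposite
direction. Under two hypotheses on $A$, which hold for crossed products, the
map induced by a morphism $A\to B$ comes from a chain of weakly spectrum
preserving morphisms if, and only if, each decomposition matrix is a product
of triangular matrices that commute with the monodromy. This reduces
\eqref{eq.main} to a property of the character tables of the groups $W_t$,
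which we verify in Section~\ref{sec.cross}. The analogous statement for an
arbitrary action of a finite group is false.

The form of Theorem~\ref{thm.real} is modeled on Whitehead's simple homotopy
theory \cite{Whitehead}. Its proof uses Bratteli's description of inclusions
of semisimple algebras by matrices \cite{Bratteli}. Induction from cyclic
subgroups is used as in the Chern character of Baum and Connes \cite{BC}. A
different relation between a crossed product and the components of the
extended quotient, by semiorthogonal decompositions, was found for certain
reflection groups by Polishchuk and Van den Bergh \cite{PV}.

\section{Finite type algebras}

In this section we fix the notation and describe weakly spectrum preserving
morphisms by matrices.

We denote by $\kk$ a finitely generated commutative complex algebra. A
{\em finite type algebra} is a $\kk$-algebra that is finitely generated as a
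$\kk$-module. Our algebras and morphisms are unital and $\kk$-linear, except
that ideals and their quotients need not have units. The following definitions
are from \cite{BN,ABP,ABPSmorita}.

\begin{definition}
A morphism $\phi:A\to B$ is {\em spectrum preserving} if the inverse image of
each primitive ideal of $B$ is contained in a unique primitive ideal of $A$,
and the resulting map $\Prim(B)\to\Prim(A)$ is bijective. It is {\em weakly
spectrum preserving} if it respects finite filtrations of $A$ and $B$ by
ideals and is spectrum preserving on each subquotient.
\end{definition}

We write $A\sim B$ if $A$ and $B$ are joined by a chain of weakly spectrum
preserving morphisms, pointing in either direction. {\em Geometric
equivalence} $\asymp$ allows, in addition, Morita equivalences and
{\em deformations of the central character}. The latter means that, given a
morphism $\kk\to Z(A)[v,v^{-1}]$ all of whose specializations make $A$ of
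finite type, we may replace one specialization by another.

For $\pp\in\Spec(\kk)$, let $\kappa$ be the residue field, $\bar\kappa$ an
algebraic closure, and $N_\pp$ the Galois group of $\bar\kappa$ over $\kappa$.
The simple $A\otimes_\kk\bar\kappa$-modules form a finite $N_\pp$-set
$I_\pp(A)$. Taking composition factors, we obtain from $\phi:A\to B$ an
equivariant map
\begin{equation*}
 \phi_\pp^*:\QQ I_\pp(B)\to\QQ I_\pp(A),
\end{equation*}
the {\em matrix of $\phi$ at $\pp$}.

\begin{definition}
Let $I$ and $I'$ be finite $N$-sets. An equivariant map $m:\QQ I\to\QQ I'$ is
{\em triangular} if there exist an equivariant bijection $i\mapsto i'$ and an
invariant function $h:I\to\ZZ$ such that
\begin{equation*}
 m(i)=c_i\,i'+\sum_{h(j)<h(i)}c_{ij}\,j',\qquad c_i>0.
\end{equation*}
It is {\em simple} if it is a composition of triangular maps.
\end{definition}

The bijection $i\mapsto i'$ is the only one along which all entries of $m$ are
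non-zero. For $h(i)$ we can take the length of the longest chain of non-zero
off-diagonal entries starting at $i$. Hence an equivariant map that is
triangular for the trivial group is also triangular for $N$.

The following operations preserve triangular maps, and therefore simple maps:
inverses, direct sums, tensor products, pulling back the action along a group
morphism, and passing to the orbits of a normal subgroup. For the same reason,
if $m$ is simple for $N$, then $m^{\oplus r}$ and $m^{\otimes r}$ are simple
for $N^r\rtimes S_r$. For tensor products, one adds the functions $h$.

\begin{lemma}\label{lem.spread}
Let $\phi:A\to B$ be a morphism and $\eta\in\Spec(\kk)$. There is a dense open
set $U\subset V(\eta)$ such that, for each $\pp\in U$, specialization gives
bijections $I_\eta(A)\to I_\pp(A)$ and $I_\eta(B)\to I_\pp(B)$ that identify
$\phi_\eta^*$ with $\phi^*_\pp$. They are unique up to the action of $N_\eta$.
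The specializations of an $N_\eta$-stable set are closed in the part of the
primitive ideal spectrum lying over $U$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension of the residue field of $\eta$ that splits
both algebras. For a suitable $f\notin\eta$, the integral closure $R$ of
$(\kk/\eta)_f$ in this extension is finite and \'etale over $(\kk/\eta)_f$.
After inverting more elements, $A\otimes_\kk R$ and $B\otimes_\kk R$ map onto
products of matrix algebras over $R$, with nilpotent kernels. We can also
assume that the column modules of the second product have filtrations by
$A$-submodules whose quotients are column modules of the first. Now specialize
at a geometric point of $R$ over $\pp$. A stable set defines an invariant
central idempotent of the product. This idempotent descends to $(\kk/\eta)_f$,
which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop.tri}
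For a morphism $\phi:A\to B$, the following are equivalent:
\begin{enumerate}
\item $\phi$ is weakly spectrum preserving;
\item $\phi_\pp^*$ is triangular for all maximal ideals $\pp$;
\item $\phi_\pp^*$ is triangular for all prime ideals $\pp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), with increasing filtrations $A_i$ and $B_i$. Let $y$ be a simple
$B$-module annihilated by $B_{i-1}$ but not by $B_i$. Up to isomorphism, it
has exactly one composition factor $y'$ over $A$ that is not annihilated by
$A_i$. This gives (2), with $h(y)=-i$. Lemma~\ref{lem.spread} shows that (2)
implies (3).

Assume (3). By noetherian induction, $\Max(\kk)$ is a disjoint union of sets
$U_1,\ldots,U_s$ as in Lemma~\ref{lem.spread}, with each
$U_1\cup\ldots\cup U_j$ closed. Specialization gives a bijection $y\mapsto y'$
from $\Prim(B)$ to $\Prim(A)$ and a function $h$. Ordering the pairs $(j,h)$
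lexicographically, we obtain closed sets
$\emptyset=F_0\subset\ldots\subset F_r=\Prim(B)$ whose images
$F_i'\subset\Prim(A)$ are closed. If $y\in F_i$, then all composition factors
of $y$ other than $y'$ lie in $F'_{i-1}$.

Let $B^i$ be the annihilator of $F_i$ and $A^i=\phi^{-1}(B^i)$. The dimensions
of the simple $B$-modules are bounded, so a power of the annihilator of $F_i'$
lies in $A^i$. Hence $\Prim(A/A^i)=F_i'$, and $A^{i-1}/A^i\to B^{i-1}/B^i$ is
spectrum preserving. The ideals $A^r$ and $B^r$ have empty spectrum. This
proves (1).
\end{proof}

We shall modify algebras in two ways. By the {\em semisimple fiber} of $E$ at
$\eta$ we mean the quotient of $E\otimes_\kk\kappa$ by its radical, where
$\kappa$ is the residue field of $\eta$.

\begin{lemma}\label{lem.pull}
{\rm (a)} Let $\fa\subset\kk$ be an ideal, $C$ an algebra with $\fa C=0$, and
$C\to E/\fa E$ a morphism. Let $E'=E\times_{E/\fa E}C$. Then $E'\to E$ is an
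isomorphism outside $V(\fa)$, and $I_\pp(E')=I_\pp(C)$ for $\pp\in V(\fa)$.

{\rm (b)} Let $D'$ be a $\kappa$-subalgebra of the semisimple fiber of $E$ at
$\eta$, and let $E'\subset E$ be its inverse image. Then $E'=E$ outside
$V(\eta)$, and $I_\eta(E')$ is the set of simple
$D'\otimes_\kappa\bar\kappa$-modules.
\end{lemma}

\begin{proof}
The first assertions follow by localization. In (a), the kernel $K=\fa E$ of
the surjection $E'\to C$ satisfies $K^2\subset\fa K\subset\fa E'$. In (b), the
kernel $K$ of the surjection $E'_\eta\to D'$ is the radical of $E_\eta$. Thus
$K^l\subset\eta E_\eta$ for some $l$, and so
$K^{l+1}\subset\eta K\subset\eta E'_\eta$. In both cases $K$ annihilates the
simple modules under consideration.
\end{proof}

\section{Simple matrices}

We now show that a simple matrix can be factored so that the positive cones of
all intermediate bases stay within prescribed limits. This will allow us to
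realize the factors by inclusions of semisimple algebras.

Let $N$ be a finite group and $V=V^N\oplus V'$ a finite dimensional rational
representation of $N$, with $V'$ the invariant complement of $V^N$. A
{\em frame} is a basis $X=(x_i)_{i\in I}$ of $V$, indexed equivariantly by an
$N$-set. We denote by $\cone(X)$ the set of its non-negative linear
combinations. A {\em move} changes the vectors indexed by one orbit $O$, in
one of two ways:
\begin{itemize}
\item[(M1)] it multiplies them by a positive rational number;
\item[(M2)] it replaces $x_i$ by $x_i+\sum_{j\in O'}e_{ij}x_j$, where
$O'\ne O$ is another orbit and $(e_{ij})$ is an invariant matrix whose entries
are all $\ge0$ or all $\le0$.
\end{itemize}
A move is triangular, and one of the two cones involved contains the other.
Conversely, elimination by blocks shows that two frames with a simple
transition matrix are, after reindexing, joined by moves.

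The averages of the vectors $x_i$ over the orbits form a basis of $V^N$. If
$b=(b_O)$ is any basis of $V^N$, we denote by $X(b)$ the frame that has
averages $b$ and the same components in $V'$ as $X$. A transvection
$b_O\mapsto b_O+cb_{O'}$ changes $X(b)$ by a move (M2), with $e_{ij}$
constant. If $*\in I$ is a fixed point, a positive rescaling of $b_*$ is a
move (M1). These operations generate the matrices of positive determinant.
Interchanging two fixed points has determinant $-1$. We have proved the
following.

\begin{lemma}\label{lem.GL}
Let $m$ be an equivariant automorphism of $V=\QQ I$ that is the identity on
$V'$. Then $m$ is simple if $I$ has a fixed point and $\det m>0$, and also if
$I$ has two fixed points. In particular, if $N$ acts trivially, every
invertible matrix of size at least two is simple.
\end{lemma}

\begin{lemma}\label{lem.chain}
Let $X$ and $Y$ be frames with a simple transition matrix and with
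$Y\subset\cone(X)$. Assume that $I$ has a fixed point. Let $d$ be an invariant
linear form that is positive on $X$. Then there is a sequence of moves
$X=X_0,X_1,\ldots,X_r=Y$ such that, for all $j$, $d$ is positive on $X_j$ and
$Y\subset\cone(X_j)$.
\end{lemma}

\begin{proof}
We may assume that $I$ has more than one element. Call a frame {\em good} if
$d$ is positive on it and $Y$ lies in the interior of its cone. Call a basis
of $V^N$ {\em good} if $d$ is positive on it and the projection of $Y$ lies in
the interior of its cone. These conditions are open, and they make sense over
the reals.

The coordinates of $y\in Y$ in a frame $Z(\epsilon b)$ are
$c_O/(\epsilon|O|)+c_i'$, $i\in O$. Here the $c_O$ are the coordinates in $b$
of the projection of $y$. The $c_i'$ have sum zero on each orbit and do not
depend on $\epsilon$ or $b$. Hence, if $Z(b)$ is good, then so are $b$ and all
$Z(\epsilon b)$, $0<\epsilon\le1$. If $b$ is good, then $Z(\epsilon b)$ is
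good for small $\epsilon$, locally uniformly in $b$. We need two more
observations.

(i) {\em If $b_t$ is a path of real bases with rational ends, and all $Z(b_t)$
are good, then $Z(b_0)$ and $Z(b_1)$ are joined by moves through good frames.}
Indeed, we can approximate the path by a fine sequence of rational bases. A
rational matrix close to the identity is a product of a bounded number of
transvections and rescalings of $b_*$, all close to the identity. This follows
by Gaussian elimination. The diagonal factors $\diag(u,u^{-1})$ are obtained by
writing $u=1+st$, with $s$ and $t$ small, and applying elimination to
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$.

(ii) {\em The good real bases with a given orientation form a path connected
set.} Indeed, after rescaling, they are the simplices with this orientation,
in the hyperplane $d=1$, that contain a given finite set in their interior.
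Join two of them by any path of non-degenerate simplices. Then dilate each
simplex about its barycenter by a large common factor. A good simplex remains
good during the dilation.

We now construct the moves. Subtract a small multiple of $x_*$ from all other
vectors of $X$. Then subtract from $x_*$ a small multiple of the sum of the
new vectors. These moves enlarge the cone and lead to a frame $X^+$ whose cone
contains $X$ in its interior, so $X^+$ is good. In the same way we obtain from
$Y$ a good frame $Y^+$. It remains to join $X^+$ to $Y^+$ through good frames.

Choose any sequence of moves $X^+=Z_0,\ldots,Z_s=Y^+$. Let $b^0$ be the basis
of averages of $X^+$. If the move from $Z_j$ to $Z_{j+1}$ is of type (M1), let
$b^{j+1}$ be the corresponding rescaling of $b^j$. Otherwise, let
$b^{j+1}=b^j$. All the bases $b^j$ are good. In the first case, the same move
takes $Z_j(\epsilon b^j)$ to $Z_{j+1}(\epsilon b^{j+1})$. In the second case,
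it takes $Z_j(\epsilon b^j)$ to $Z_{j+1}(\epsilon b)$, where $b$ differs from
$b^j$ by a transvection, and one more move undoes this transvection. A move
(M2) can be divided into arbitrarily small equal parts, so we may assume that
these bases $b$ are also good. For small $\epsilon$, all the frames just
listed are then good.

Finally, let $b'$ be the basis of averages of $Y^+$. Moves have positive
determinant on $V^N$, so $b^s$ and $b'$ have the same orientation. By (i) and
(ii), for small $\epsilon$ we can join $X^+$ to $Z_0(\epsilon b^0)$, and we
can join $Z_s(\epsilon b^s)$ first to $Z_s(\epsilon b')$ and then to $Y^+$.
\end{proof}

In the next lemma, $\kappa$ is a field of characteristic zero and $N$ is a
sufficiently large finite quotient of its Galois group. For a finite
dimensional semisimple $\kappa$-algebra $E$, let $I(E)$ be the set of simple
$E\otimes\bar\kappa$-modules.

\begin{lemma}\label{lem.between}
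Let $E\subset F$ be semisimple $\kappa$-algebras such that restriction
identifies $I(F)$ with a frame of $V=\QQ I(E)$. Let $X$ be a frame with
$I(F)\subset\cone(X)\subset\cone(I(E))$. Then, for some $m$, there is a
semisimple algebra $D$ with $E\otimes1\subset D\subset F\otimes M_m(\kappa)$
whose simple modules restrict on $E$ to positive multiples of the vectors
of $X$.
\end{lemma}

\begin{proof}
A bimodule over two semisimple $\kappa$-algebras is determined by its matrix
of multiplicities over $\bar\kappa$. Every equivariant matrix with
non-negative rational entries has a positive integral multiple that comes from
a bimodule. Let $K$ be the commutative semisimple algebra with $I(K)=X$.
Choose bimodules ${}_EM_K$ and ${}_KM'_F$ that give $c$ times the map
$\QQ X\to\QQ I(E)$ and $c'$ times the map $\QQ I(F)\to\QQ X$. Then
$M\otimes_KM'\cong F^{cc'}$ as a bimodule, and we take $D=\End_K(M)$. It acts
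faithfully, because the matrix of $M'$ is invertible.
\end{proof}

\section{Primary algebras}

A family of modules over a variety usually does not descend to a quotient of
that variety, even if its character does. In this section we show that it does
descend if we enlarge the ring of coefficients in a spectrum preserving way.

\begin{definition}
A finite type algebra $\Pi$ is {\em primary} if each $I_\pp(\Pi)$ has exactly
one element. A morphism $A\to B$ is {\em semisimple at $\pp$} if the modules
in $I_\pp(B)$ are semisimple over $A\otimes\bar\kappa$. It is {\em full at
$\pp$} if, in addition, each element of $I_\pp(A)$ occurs in one of them.
\end{definition}

If $\Pi$ is primary, then $A\to M_n(A\otimes_\kk\Pi)$ is spectrum preserving,
for all $A$ and $n$.

\begin{lemma}\label{lem.factors}
Let $\Gamma$ be a finite group. There exist a finite dimensional
representation $V=\CC\Gamma\otimes E$ of $\Gamma$ and, for all subgroups $H$,
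subalgebras
$$
 \End_H(\CC\Gamma)\otimes1\subset D_H\subset\End_H(V),
$$
each isomorphic to a full matrix algebra, such that
$gD_Hg^{-1}=D_{gHg^{-1}}$, and $D_K\subset D_H$ whenever $H\subset K$.
\end{lemma}

\begin{proof}
We start with $V=\CC\Gamma$ and $D_H=\End_H(V)$. These satisfy all conditions,
except that the $D_H$ need not be matrix algebras. We correct this for one
conjugacy class of subgroups at a time, in order of decreasing size.

Let $H$ be the subgroup to be treated, $N$ its normalizer, and $D=D_H$. The
action of $N$ on $D$ factors through $N/H$. Let
$U=\Ind_D^{D\rtimes(N/H)}V$. Since $V$ is a $D\rtimes N$-module, $U$ is
isomorphic to $V^{[N:H]}$ as a $D$-module. For any $D\rtimes N$-module $M$, we
have the absorption formula $M\otimes\CC N\cong\Ind_D^{D\rtimes N}M$. Hence
\begin{equation*}
 V\otimes(\CC\Gamma)^{[N:H]}\cong U\otimes\CC\Gamma
\end{equation*}
as $D\rtimes N$-modules. Replace $V$ by the left hand side. The matrix algebra
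$D'=\End(U)\otimes1$ contains $D$ and is normalized by $N$. It commutes with
$H$, which acts trivially on $U$. Replace each $D_L$ by the algebra generated
by $D_L\otimes1$ and by all $gD'g^{-1}$ with $L\subset gHg^{-1}$. Our
conditions are preserved, $D_H$ has become $D'$, and the algebras treated
earlier are unchanged.
\end{proof}

\begin{proposition}\label{prop.primary}
Let a finite group $\Gamma$ act on an affine variety $X$, and let
$\kk=\OO(X)^\Gamma$. Then there exist a primary algebra $\Pi$ and a morphism
$\OO(X)\rtimes\Gamma\to\Pi$ that is full at every prime.
\end{proposition}

\begin{proof}
The crossed product is the algebra of equivariant regular maps
$X\to\End(\CC\Gamma)$. It is therefore contained in the algebra $\Pi$ of
equivariant regular maps $f:X\to\End(V)$ such that $f(X^H)\subset D_H$ for all
$H$.

Let $x\in X$ have stabilizer $H$, and let $a\in D_H$. Choose
$\varphi\in\OO(X)$ with $\varphi(x)=1$ that vanishes on the rest of the orbit
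of $x$ and on all $X^g$, $g\notin H$. Put
$$
 f(y)=|H|^{-1}\sum_{g\in\Gamma}\varphi(g^{-1}y)\,gag^{-1}.
$$
If $\varphi(g^{-1}y)\neq0$, then $\Gamma_y\subset gHg^{-1}$. Hence $f\in\Pi$,
and $f(x)=a$. Thus evaluation at $x$ maps $\Pi$ onto $D_H$.

The coefficients of the characteristic polynomial of any $f\in\Pi$ lie in
$\kk$. So the kernel of this evaluation is nil modulo the maximal ideal of
$\kk$ defined by $x$. Therefore $\Pi$ has exactly one simple module over this
ideal, and $V$ is a multiple of it. Over the crossed product, $V$ is a
multiple of the module induced from the character $x$ of $\OO(X)$. That module
is semisimple and contains every simple module lying over $\Gamma x$.

The construction commutes with the extension of scalars from $\CC$ to
$\bar\kappa$, so the same argument applies at every prime.
\end{proof}

\begin{corollary}\label{cor.family}
Let $Y_c$ be finitely many affine varieties, with actions of finite groups
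$\Gamma_c$ and invariant finite maps to $\Spec(\kk)$. Let
$\pi_c:A\to M_{n_c}(\OO(Y_c))$ be morphisms with $\Gamma_c$-invariant traces,
and let $Y=\bigsqcup Y_c/\Gamma_c$. Then there are morphisms
$A\to B\leftarrow\OO(Y)$, the second of which is spectrum preserving, such
that the simple $B$-module at a geometric point $y$ restricts on $A$ to a
positive multiple of the class of $\pi_y$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop.primary} gives morphisms $\OO(Y_c)\to\Pi_c$, with
$\Pi_c$ primary over $\OO(Y_c)^{\Gamma_c}$. Take $B=\bigoplus M_{n_c}(\Pi_c)$.
Its simple module at $y$ restricts to a sum of modules $\pi_{gy}$,
$g\in\Gamma_c$, and these have the same composition factors.
\end{proof}

\section{A realization theorem}

We now prove our main result on finite type algebras. By
Proposition~\ref{prop.tri}, a chain $A\sim B$ induces simple maps
$\QQ I_\pp(B)\to\QQ I_\pp(A)$. We call a morphism $\phi:A\to B$
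{\em realizable} if there is a chain that induces $\phi_\pp^*$ for all $\pp$.
If two of $\phi$, $\psi$, and $\psi\circ\phi$ are realizable, then so is the
third.

\begin{theorem}\label{thm.real}
Let $A$ be a finite type $\kk$-algebra such that
\begin{itemize}
\item[(a)] there is a morphism from $A$ to a primary algebra $\Pi$ that is
full at every prime;
\item[(b)] for every prime $\pp$, the group $N_\pp$ has a fixed point in
$I_\pp(A)$.
\end{itemize}
Then a morphism $\phi:A\to B$ is realizable if, and only if, $\phi^*_\pp$ is
simple for every prime $\pp$.
\end{theorem}

\begin{proof}
We have just seen that the condition is necessary. For the converse, fix
$\Pi$. Let $Z\subset\Spec(\kk)$ be closed, with radical ideal $\fa$. We call
$\phi:A\to B$ a {\em $Z$-morphism} if
\begin{itemize}
\item it is an isomorphism outside $Z$ and all its matrices are simple;
\item $A$ satisfies (b);
\item there is a morphism $\theta:A\to\Pi/\fa\Pi$ that is full at all points
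of $Z$.
\end{itemize}
We shall prove by noetherian induction that all $Z$-morphisms are realizable.
The theorem is the case $Z=\Spec(\kk)$, and the case $Z=\emptyset$ is trivial.
So let $\eta$ be the generic point of a component of $Z$, with residue field
$\kappa$, and assume the result for all proper closed subsets of $Z$.

\vspace*{1mm}{\em Step 1.}\ We first construct an algebra $C$ whose cone of
modules is much larger than that of $A$. For $l,n\ge1$, let
$$
 \tilde A=M_{l(n+1)}(A\otimes_\kk\Pi),\qquad
 \tilde B=M_{l(n+1)}(B\otimes_\kk\Pi).
$$
The induced morphism $\tilde\phi:\tilde A\to\tilde B$ has the same matrices as
$\phi$, and it is enough to realize $\tilde\phi$. Define
$A/\fa A\to\tilde A/\fa\tilde A$ by sending $a$ to the diagonal matrix with
$l$ entries $a\otimes1$ and $ln$ entries $1\otimes\theta(a)$. Let
$$
 C=\tilde A\times_{\tilde A/\fa\tilde A}A/\fa A,
$$
and let $\mu:C\to\tilde A$ be the projection.

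Let $\pp\in Z$. By Lemma~\ref{lem.pull}, $I_\pp(C)=I_\pp(A)$. Let $e$ be the
dimension of the simple module of $\Pi$ at $\pp$, and let
$\vartheta\in\QQ I_\pp(A)$ be its restriction by $\theta$. The vector
$\vartheta$ is invariant, and all its coordinates are positive. The morphism
$\mu$ is semisimple at $\pp$, and
\begin{equation}\label{eq.mix}
 \mu_\pp^*(x)=l\,\big(e\,x+n\dim(x)\,\vartheta\big).
\end{equation}
This is $le$ times a map that is the identity on $V'$ and has determinant
$n+1$. It is simple, by Lemma~\ref{lem.GL}. The morphism $\theta$ pulls back
to $C$, so both $C\to\tilde A$ and $C\to\tilde B$ are $Z$-morphisms.

\vspace*{1mm}{\em Step 2.}\ For $f\in\kk\smallsetminus\eta$ and any algebra
$E$ that receives a morphism from $C$, let
$$
 E[f]=E\times_{E/fE}C/fC.
$$
This is a functor on algebras under $C$. By Lemma~\ref{lem.pull}, $E[f]=E$
outside $V(f)$, and $I_\pp(E[f])=I_\pp(C)$ on $V(f)$. We draw two conclusions.

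First, consider finitely many morphisms $E\to F$ under $C$ that are triangular
at $\eta$ and outside $Z$. By Lemma~\ref{lem.spread}, we can choose $f$ such
that they are triangular outside $V(f)$. Then the morphisms $E[f]\to F[f]$ are
weakly spectrum preserving, by Proposition~\ref{prop.tri}.

Second, let $E$ be $\tilde A$ or $\tilde B$, and let $Z'=Z\cap V(f)$. Since
$C\to E$ is an isomorphism outside $Z$, the projection $E[f]\to E$ is an
isomorphism outside $Z'$. On $Z'$, its matrices are those of $C\to E$.
Moreover, the restriction of $\theta$ to $Z'$ factors through $C/fC$, and so
it is defined on $E[f]$. Hence $E[f]\to E$ is a $Z'$-morphism. It is
realizable, by the inductive assumption.

\vspace*{1mm}{\em Step 3.}\ We now realize the $Z$-morphisms $\phi$ that are
semisimple at $\eta$. Apply Lemma~\ref{lem.chain} to $X=I_\eta(A)$,
$Y=\phi_\eta^*I_\eta(B)$, and $d=\dim$. We obtain frames $X_0,\ldots,X_r$.
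Take $l=1$ in Step 1. By \eqref{eq.mix}, we can take $n$ so large that all
frames $X_j':=\mu_\eta^*X_j$ lie in the cone of $I_\eta(C)$.

Let $D$ be the semisimple fiber of $\tilde B$ at $\eta$, and let
$D_C\subset D_0\subset D$ be the images of $C_\eta$ and $\tilde A_\eta$. The
morphisms $\mu$ and $\tilde\phi$ are semisimple at $\eta$ and have invertible
matrices. Hence $D_C$ and $D_0$ are the semisimple fibers of $C$ and
$\tilde A$. The simple modules of $D_0$ and $D$ restrict on $D_C$ to $X_0'$
and $X_r'$.

We construct successively semisimple algebras $D_1,\ldots,D_r$ that contain
$D_C$ and are contained in matrix algebras over $D$, such that the simple
modules of $D_j$ restrict to positive multiples of the vectors of $X_j'$.
Suppose that $D_j\subset M_m(D)$ is given.
\begin{itemize}
\item If $\cone(X_{j+1})\subset\cone(X_j)$, we apply Lemma~\ref{lem.between}
to $D_j\subset M_m(D)$. This is possible because $Y\subset\cone(X_{j+1})$, and
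it gives $D_j\otimes1\subset D_{j+1}$.
\item Otherwise, we apply Lemma~\ref{lem.between} to $D_C\subset D_j$. It
gives
$D_j\otimes1\subset D_j\otimes M_{m'}(\kappa)\supset D_{j+1}$.
\end{itemize}
All these inclusions are triangular. In the end, all our algebras lie in one
algebra $M_m(D)$, and the inclusion $D_r\subset M_m(D)$ has a diagonal matrix.

Taking inverse images in $M_m(\tilde B)$, we obtain a chain under $C$
$$
 \tilde A\longrightarrow E_0\;\text{---}\;\cdots\;\text{---}\;E_r
 \longrightarrow M_m(\tilde B)\longleftarrow\tilde B.
$$
By Lemma~\ref{lem.pull}, its morphisms are triangular at $\eta$ and outside
$Z$. Step 2 now gives
$$
 \tilde A\sim\tilde A[f]\sim\tilde B[f]\sim\tilde B.
$$
The maps induced by these three chains commute with restriction to $C$. Since
$\mu_\pp^*$ is invertible, their composition is $\tilde\phi_\pp^*$.

\vspace*{1mm}{\em Step 4.}\ Finally, let $\phi$ be an arbitrary $Z$-morphism.
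Let $F$ be the semisimple fiber of $B\otimes_\kk\Pi$ at $\eta$. We make $F$
into an $(A\otimes\kappa,F)$-bimodule in two ways. We write $L$ if $A$ acts by
$\phi\otimes1$, and $\Theta$ if it acts by $1\otimes\theta$. The bimodule
$\Theta$ is semisimple and contains every simple bimodule.

Let $G_1,\ldots,G_l$ be the quotients of a composition series of $L$, and let
$G=G_1\oplus\ldots\oplus G_l\oplus\Theta^l$. For each $j$, write
$G=G_j^{\,l}\oplus G_j'$. Then $\bigoplus G_j'\cong\Theta^{l^2}$. Hence
$M=L^l\oplus\Theta^{l^2}$ has a filtration with $l$ quotients, all isomorphic
to $G$. We fix such isomorphisms.

Use this $l$, and $n=l$, in Step 1. The semisimple fiber of $\tilde B$ is then
$\End_F(M)$, and $C$ acts on $M$ through its bimodule structure. Let
$D^\sharp\subset\End_F(M)$ consist of the endomorphisms that preserve the
filtration and induce the same endomorphism of $G$ on all quotients. It
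contains the image of $C$, and its quotient by its radical is $\End_F(G)$. Let
$B^\sharp\subset\tilde B$ be its inverse image. Then $C\to B^\sharp$ is
semisimple at $\eta$, and the matrix of $B^\sharp\to\tilde B$ at $\eta$ is the
scalar $l$. Choose $f$ as in Step 2, and consider
$$
 C\longrightarrow B^\sharp[f]\longrightarrow\tilde B[f]
 \longrightarrow\tilde B.
$$
The last two morphisms are realizable, by Step 2. It follows that the first is
a $Z$-morphism. It is semisimple at $\eta$, so it is realizable by Step 3.
Thus $\tilde\phi\circ\mu$ is realizable. So is $\mu$, again by Step 3. Hence
$\tilde\phi$ is realizable, and the induction is complete.
\end{proof}

\section{Crossed products and extended quotients\label{sec.cross}}

Let a finite group $\Gamma$ act on an affine variety $X$. In this section,
$\kk=\OO(X)^\Gamma$, $\tilde X=\{(g,x),\ gx=x\}$, and
$X\eq\Gamma=\tilde X/\Gamma$.

Every prime $\pp$ of $\kk$ lies under the generic point of an irreducible
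subvariety $Y\subset X$. Let $H_Y$ be the pointwise stabilizer and $N_Y$ the
setwise stabilizer of $Y$. The function field of $Y$ is a Galois extension of
the residue field of $\pp$, with group $N_Y/H_Y$. By Clifford theory,
\begin{equation}\label{eq.fibers}
 I_\pp(\OO(X)\rtimes\Gamma)=\Irr(H_Y),\qquad
 I_\pp(\OO(X\eq\Gamma))=\Conj(H_Y),
\end{equation}
the sets of irreducible characters and of conjugacy classes. The Galois group
acts on both through conjugation by $N_Y$.

The character table relates these two sets, but its entries need not be
rational. Let $K$ be a cyclotomic field that contains the $|\Gamma|$-th roots
of unity. Let $\ell$ be a locally constant, $\Gamma$-invariant function that
assigns to each $(g,x)\in\tilde X$ a $\QQ$-linear form $\ell_{g,x}:K\to\QQ$,
with $\ell_{1,x}(1)=1$. For $g\in H_Y$, the form $\ell_{g,x}$ does not depend
on $x\in Y$. We define
\begin{equation}\label{eq.table}
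 m_Y:\QQ\Conj(H_Y)\to\QQ\Irr(H_Y),\qquad
 m_Y(g)=\sum_\chi\ell_{g,x}(\chi(g))\,\chi.
\end{equation}

\begin{theorem}\label{thm.cross}
If $\ell$ can be chosen so that $m_Y$ is simple for the action of $N_Y$, for
every irreducible subvariety $Y$, then
$\OO(X)\rtimes\Gamma\sim\OO(X\eq\Gamma)$.
\end{theorem}

\begin{proof}
Let $A=\OO(X)\rtimes\Gamma$. It satisfies hypothesis (a) of
Theorem~\ref{thm.real}, by Proposition~\ref{prop.primary}. It satisfies (b),
because the trivial character is fixed.

Choose representatives $\{g\}\times Y_c$ for the orbits of connected
components of $\tilde X$, and let $\Gamma_c$ be their stabilizers. Then
$X\eq\Gamma=\bigsqcup Y_c/\Gamma_c$. For $x\in Y_c$, let
$$
 \rho_c=\sum_\lambda\ell_{g,x}(\lambda(g))\,\lambda,
$$
the sum being over the characters of $\langle g\rangle$. By Frobenius
reciprocity, $\rho_c$ induces to $m_Y(g)$, for every irreducible
$Y\subset Y_c$. If $g\ne1$, add to $\rho_c$ a large multiple of the regular
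representation. Then clear denominators. We obtain an actual representation
$\rho_c'$, and the matrices $m_Y$ are only multiplied by triangular matrices.

The modules $\Ind_{\OO(X)\rtimes\langle g\rangle}^A(\CC_x\otimes\rho_c')$,
$x\in Y_c$, form families as in Corollary~\ref{cor.family}. We obtain
$A\to B\leftarrow\OO(X\eq\Gamma)$, where all matrices of the first morphism
are simple. Now apply Theorem~\ref{thm.real}.
\end{proof}

{\em Remark.}\ Some hypothesis is needed, because a chain $\sim$ makes the two
sets in \eqref{eq.fibers} isomorphic as $N_Y$-sets. Let
$\Gamma=W(D_4)=(\ZZ/2)^3\rtimes S_4$ act on the sum of its reflection
representation and the permutation representation $Y=\CC^4$ of $S_4$. Then
$H_Y=(\ZZ/2)^3$ and $N_Y=\Gamma$. The orbits on $\Conj(H_Y)$ have sizes
$1,1,6$, while those on $\Irr(H_Y)$ have sizes $1,3,4$.\vspace*{1mm}

We now verify the hypothesis for a Weyl group acting on its torus. We use
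standard facts about classes and characters of Weyl groups \cite{GP}.

\begin{lemma}\label{lem.Weyl}
Let $W'$ be the Weyl group of a based root system, and let $D$ be the group of
its diagram automorphisms. The characters $\sigma\in\Irr(W')$ have
rational-valued extensions $\tilde\sigma$ to $W'\rtimes D_\sigma$, depending
$D$-equivariantly on $\sigma$, with the following property. For $r\in D$, let
$\mathcal C_r$ be the set of $W'$-conjugacy classes in $W'r$. Then
$$
 \QQ\,\mathcal C_r\to\QQ\Irr(W')^r,\qquad
 c\mapsto\sum_\sigma\tilde\sigma(c)\,\sigma,
$$
is simple for the action of the centralizer of $r$ in $D$.
\end{lemma}

\begin{proof}
Assume first that the root system is irreducible, so that $D\subset S_3$. The
group $D$ acts trivially on $\Irr(W')$ and $\Conj(W')$, except in type
$D_{2n}$. In that type, each of these sets has at least two fixed points. The
other orbits have size two if $n>2$. In type $D_4$, each set has two other
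orbits, both of size three.

The Sylow subgroups of $D_\sigma$ are cyclic, so $\sigma$ extends. The group
$W'\rtimes D_\sigma$ is $W'$, $W'\times\ZZ/2$, $W(B_n)$, or $W(F_4)$, so the
extension is rational-valued. We choose it for one $\sigma$ in each orbit, and
transport it to the others.

The matrix $(\tilde\sigma(c))$ is square and invertible, by the orthogonality
relations. Its size is at least two, because $r$ fixes the trivial character
and the sign. If the centralizer of $r$ acts trivially, the matrix is simple
by Lemma~\ref{lem.GL}. This includes the case $r\neq1$, in which the
centralizer is $\langle r\rangle$.

There remains the case $r=1$ in type $D_{2n}$. The two permutation
representations are isomorphic, and hence so are the two $D$-sets. We identify
them. If there are $o$ non-trivial orbits, then $V'$ is the sum of $o$ copies
of an absolutely irreducible representation. So the group of equivariant
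automorphisms is $GL(V^D)\times GL_o(\QQ)$. Moves produce all elements of
positive determinant in the second factor. We obtain determinant $-1$ there by
interchanging the two points of an orbit or, in type $D_4$, the two orbits.
Together with Lemma~\ref{lem.GL}, this shows that every equivariant
automorphism is simple.

In general, $\sigma$ is a tensor product over the irreducible components, and
$W'\rtimes D_\sigma$ is a product of wreath products. We let it act by the
chosen extensions and by permuting the tensor factors. Our matrix is then the
tensor product of one matrix for each cycle of $r$ on the set of components.
For a cycle of length $s$ through the component $R_0$, this is the matrix of
$(R_0,r^s)$. The centralizer of $r$ acts by permuting isomorphic factors and,
on each factor, through the centralizer of $r^s$. Hence the tensor product is
simple.
\end{proof}

\begin{theorem}\label{thm.Weyl}
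Let $T$ be a maximal torus of a connected complex reductive group, and let $W$
be the Weyl group. Then $\OO(T)\rtimes W\sim\OO(T\eq W)$ as
$\OO(T)^W$-algebras.
\end{theorem}

\begin{proof}
Our group is the quotient, by a finite central subgroup $Z$, of a group whose
derived group is simply connected. If $wt=t$, choose a lift $\tilde t$ and put
$z(w,t)=w(\tilde t)\tilde t^{-1}\in Z$. This function is locally constant and
$W$-invariant. For fixed $t$, it is a morphism $W_t\to Z$. By Steinberg's
theorem \cite{Steinberg}, its kernel $W_{\tilde t}$ is the Weyl group of the
roots that are trivial on $t$.

Take $K$ to contain also the $|Z|$-th roots of unity. We choose $\QQ$-linear
forms $\ell_z:K\to\QQ$, $z\in Z$, such that for every subgroup $P\subset Z$
the matrix
\begin{equation}\label{eq.Fourier}
 \big(\ell_z(\lambda(z))\big),\qquad z\in P,\ \lambda\in\Irr(P),
\end{equation}
is invertible. This is possible because its determinant is a polynomial in the
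forms $\ell_z$, and does not vanish at the complex point where each $\ell_z$
is the inclusion $K\subset\CC$. We rescale so that $\ell_1(1)=1$, and we put
$\ell_{w,t}=\ell_{z(w,t)}$.

Let $Y\subset T$ be irreducible, and let $W'$ be the Weyl group of the roots
that are trivial on $Y$. Fix a base of this root system. Then
$N_Y=W'\rtimes\Delta$ and $H_Y=W'\rtimes P$, where $\Delta$ and $P$ are the
stabilizers of the base. The map $z$ is injective on $P$ and is invariant
under conjugation by $N_Y$. Hence $P$ is central in $\Delta$. We regard $P$ as
a subgroup of $Z$.

The conjugacy classes of $H_Y$ are the $P$-orbits in
$\bigsqcup_{r\in P}\mathcal C_r$. The irreducible characters of $H_Y$ are
$$
 \chi_{O,\lambda}=\Ind_{W'\rtimes P_\sigma}^{H_Y}(\tilde\sigma\lambda),
$$
where $O=P\sigma$ is an orbit in $\Irr(W')$ and $\lambda\in\Irr(P_\sigma)$.
For $c\in\mathcal C_r$, the value $\chi_{O,\lambda}(c)$ is
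$\lambda(r)\sum_{\sigma\in O}\tilde\sigma(c)$ if $r\in P_\sigma$, and is zero
otherwise. Since the numbers $\tilde\sigma(c)$ are rational, $m_Y$ is the
composition of the two maps
$$
 c\mapsto\sum_{\sigma\in\Irr(W')^r}\tilde\sigma(c)\,(r,P\sigma),
 \qquad
 (r,O)\mapsto\sum_\lambda\ell_r(\lambda(r))\,\chi_{O,\lambda}.
$$

The first map is obtained from the maps of Lemma~\ref{lem.Weyl} by a direct
sum and by passing to $P$-orbits. So it is simple for $\Delta$. The second map
has one block \eqref{eq.Fourier} for each orbit $O$. Since $P$ is central,
$\Delta$ only permutes identical blocks, and fixes the indices $r$ and
$\lambda$. Each block is either the matrix $(1)$, or is simple by
Lemma~\ref{lem.GL}. Hence $m_Y$ is simple, and Theorem~\ref{thm.cross}
applies.
\end{proof}

\section{Geometric equivalence for Hecke algebras}

Let $T$ and $W$ be as in Theorem~\ref{thm.Weyl}, and let $T_c\subset T$ be the
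maximal compact subgroup. Let $H_q$ be the Iwahori-Hecke algebra of the
extended affine Weyl group $X^*(T)\rtimes W$. After a choice of $\sqrt q$, its
center is $\kk=\OO(T)^W$.

Let $J$ be Lusztig's asymptotic algebra, and let $\phi_q:H_q\to J$ be his
morphism, normalized so that the Steinberg module extends to $J$. We recall
the following results of Kazhdan and Lusztig \cite{KL} and of Lusztig
\cite{LC3,LC4,Asterisque}. See \cite[Section~5]{BN} and
\cite{ABPSprinc,ABPSmorita} for this formulation and for general root data.
\begin{itemize}
\item[(L1)] If $q=1$, or $q$ is not a root of unity, then $\phi_q$ is weakly
spectrum preserving.
\item[(L2)] The restrictions of the $\phi_q$ to $\kk$ are the specializations,
at $v=\sqrt q$, of one morphism $\kk\to Z(J)[v,v^{-1}]$. Each of them makes
$J$ a finite type algebra.
\item[(L3)] For real $q>1$, a simple $J$-module corresponds under $\phi_q$ to
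a tempered module if, and only if, its central character for $\phi_1$ lies in
$T_c/W$.
\end{itemize}

\begin{theorem}\label{thm.Hecke}
Assume that $q=1$, or that $q\in\CC^*$ is not a root of unity. Then, for every
root datum,
\begin{equation*}
 H_q\asymp J\asymp\OO(T\eq W).
\end{equation*}
If $q>1$, the resulting bijection $\Prim(H_q)\to T\eq W$ maps the set of
tempered modules onto $T_c\eq W$.
\end{theorem}

\begin{proof}
By (L1) and (L2), we can pass from $H_q$ to $J$, deform the central character,
and then pass to $H_1=\OO(T)\rtimes W$. Theorem~\ref{thm.Weyl} completes the
chain. The chain in Theorem~\ref{thm.Weyl} is $\kk$-linear, so its bijection
commutes with the projections to $T/W$. The last assertion therefore follows
from (L3).
\end{proof}

Let now $G$ be a split reductive group over a $p$-adic field $\FF$. A
Bernstein component $\fs$ of $G$ determines a torus $T^\fs$, a finite group
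$W^\fs$, and a finite type $\OO(T^\fs/W^\fs)$-algebra $A^\fs$ \cite{Bernstein}.
This algebra is a corner of the $\fs$-part of the Hecke algebra of $G$, and is
Morita equivalent to that part.

For the Iwahori component, we can take $A^\fs=H_q$ \cite{Borel}. Assume next
that $G$ has connected center and that the residual characteristic satisfies
the restrictions of \cite{Roche}. Then, for every component in the principal
series, we can take for $A^\fs$ the algebra $H_q$ of a connected reductive
group with maximal torus $T^\fs$ and Weyl group $W^\fs$
\cite{Roche,ABPSconn}.

\begin{corollary}
We have $A^\fs\asymp\OO(T^\fs\eq W^\fs)$ for the Iwahori component of every
split group. Under the assumptions just stated, the same is true for every
component in the principal series.
\end{corollary}

For symplectic and odd orthogonal groups we can treat all components. Here a
triangular family exists, so Corollary~\ref{cor.family} is enough.

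\begin{theorem}\label{thm.classical}
Let $\FF$ be a finite extension of $\QQ_p$, and let $G$ be the split group
$Sp_{2n}(\FF)$ or $SO_{2n+1}(\FF)$. Then $A^\fs\asymp\OO(T^\fs\eq W^\fs)$ for
every Bernstein component $\fs$. The tempered representations correspond to
the unitary points.
\end{theorem}

\begin{proof}
We write $\delta_1\times\ldots\times\delta_r\rtimes\tau$ for parabolic
induction from a product of general linear groups and a smaller group of the
same type. Its composition factors do not change if we permute the $\delta_i$
or replace them by their contragredients. We use three known facts.

(C1) Let $\sigma$ and the $\delta_i$ be square integrable. Let $S$ be the set
of those classes $\delta$ among the $\delta_i$ for which
$\delta\rtimes\sigma$ is reducible. Label the two summands of each reducible
$\delta\rtimes\sigma$ by $\pm$. Then
$\delta_1\times\ldots\times\delta_r\rtimes\sigma$ is multiplicity free, and
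its summands are labeled by $\{\pm\}^S$. Inducing a summand further gives the
sum of the summands whose labels extend its label. This is Goldberg's
computation of the $R$-group \cite{Goldberg}, combined with the compatibility
of $R$-groups with induction \cite[Section~2]{Arthur}.

(C2) The standard modules are triangular with respect to the irreducible
representations, if we take for $h$ the rank of the norm of the Langlands
exponent \cite[Chapter~XI]{BW}.

(C3) For unitary $t\in T^\fs$, the number of irreducible tempered
representations in $\fs$ whose cuspidal support has unitary part $W^\fs t$ is
the number of conjugacy classes of $W^\fs_t$; see \cite[Section~5.4]{Sol12}
or \cite{Moussaoui}.

For a finite set $S$ of classes $\delta$ with $\delta\rtimes\sigma$ reducible,
let $\tau(S,\sigma)$ be the summand of
$(\times_{\delta\in S}\delta)\rtimes\sigma$ all of whose signs are $+$. Let
$\mathcal E$ be the set of all these representations. Let $Y$ be the set of
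data $(\delta_1,\ldots,\delta_r;\tau)$ that induce into $\fs$, where
$\tau\in\mathcal E$ and the $\delta_i$ are essentially square integrable,
taken up to order and contragredients. Unramified twists make $Y$ a finite
disjoint union of quotients of tori by finite groups.

Consider the representations $\delta_1\times\ldots\times\delta_r\rtimes\tau$
indexed by $Y$. Fix the underlying square integrable data. By (C1), the
representations with these data are indexed by the subsets $S'\subset S$. The
one indexed by $S'$ has the class of the sum of the standard modules whose
labels are $+$ on $S'$. This matrix is triangular. Since the Langlands
exponent is constant on each such block, (C2) shows that our family is
triangular with respect to the irreducible representations. By
Corollary~\ref{cor.family} and Proposition~\ref{prop.tri}, we have
$A^\fs\sim\OO(Y)$, where $Y$ maps to $T^\fs/W^\fs$ by the cuspidal support.
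The tempered representations correspond to the data with all $\delta_i$
unitary.

Each $\delta_i$ is attached to a segment of some length $l_i$, centered at a
cuspidal representation $\rho_i$. We contract the exponents of all segments to
their centers, and we move the real exponents in the cuspidal support of each
$\tau$ to zero, one at a time. These are deformations of the central
character. Afterwards, a point of $Y$ maps to the union of $l_i$ copies of
each $\rho_i$ and of the unitary part of the cuspidal support of $\tau$.

A point of $T^\fs\eq W^\fs$ is a cuspidal support together with a signed
permutation that fixes it, up to conjugacy. It consists of positive cycles
$(\rho_i,l_i)$, taken up to order and contragredients, and of negative cycles.
The cuspidal representations on the negative cycles are self-dual, so they do
not vary in families. The positive cycles are the same data as the $\delta_i$.
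To identify $Y$ with $T^\fs\eq W^\fs$ over $T^\fs/W^\fs$, it is thus enough to
show that $\mathcal E$ and the set of systems of negative cycles have equally
many elements over each unitary cuspidal support. By (C3), the whole fibers of
$Y$ and of $T^\fs\eq W^\fs$ over such a point have the same size. By induction
on $n$, so do their parts with $r>0$. Hence so do their parts with $r=0$.
\end{proof}

We end with two remarks. The periodic cyclic homology of a finitely generated
commutative algebra is the cohomology of its variety. Combined with the
comparison theorem of \cite{BN}, Theorem~\ref{thm.Hecke} therefore gives back
the periodic cyclic homology of $H_q$, without the computation for group
algebras used there. On the other hand, the chain in Theorem~\ref{thm.Weyl}
depends on many choices. We do not claim that its bijection is continuous, or
that it is compatible with the decomposition of $J$ into two-sided cells.

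\end{document}
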